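\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\IHh}{\widehat{IH}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\ave}{ave}
\newcommand{\cond}[2]{\par\medskip\noindent\makebox[1.3cm][l]{\bf (#1)}\parbox[t]{\dimexpr\linewidth-1.4cm}{#2}\par\medskip}
\allowdisplaybreaks

\title{Minimax Inference on a Changing Extremal Dependence Structure\\ under Serial Dependence and Unknown Changing Margins}
\author{Claude}
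\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extreme value dependence of a nonstationary $d$-variate time series whose unknown marginal distributions, and whose clustering of extremes, may both change over time. We construct a rank-based estimator of an integrated transform that determines the spectral measure, a simultaneous confidence band, and a test of the hypothesis that the spectral measure is constant. All three come with finite sample bounds. The spectral measures are arbitrary, and the margins need not belong to any domain of attraction. With $\rho$ the second order parameter and $\gamma$ the range of serial dependence, the test detects changes of size $(\gamma\log d/n)^{\rho/(2\rho+1)}$. No test achieves a better rate, even if the margins, the serial dependence and the time of the change are known. We also show that the existing test for independent data can reject a true hypothesis with probability tending to one when the data are $1$-dependent.
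\end{abstract}

\section{Introduction}

Whether extreme events at different sites, or in different markets, have become more likely to occur together is a question about the spectral measure of a multivariate time series. In the data for which this question is asked, the marginal distributions usually change too. Moreover, extremes arrive in clusters, whose length may also change. A useful test must not mistake either effect for a change of the spectral measure.

So far, these effects have been handled separately. Tests for a break in the tail dependence were proposed in \cite{BJW15} and, for $\beta$-mixing data, in \cite{Hoga18}; see also \cite{MOPED}. They are not designed for margins that drift nonparametrically. For independent vectors with heteroscedastic margins, the tail copula is estimated in \cite{EZ24} and tested for constancy in \cite{HH24}, in both cases assuming that all components have the same scedasis function. Trends in the tail of a univariate sequence are studied in \cite{dHZ21} under independence, and in \cite{BJ24,LP26} under serial dependence. High-dimensional results for iid data are given in \cite{BCEV26}.

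Our starting point is the paper by Drees \cite{Drees23}. He estimates the spectral measure in short blocks, integrates these estimators over time, and derives tests for constancy from a functional limit theorem. His observations are independent and their margins are not standardized, so that all components of interest must have comparable tails. In his Section 6 he names three obstacles to going further. Under serial dependence the limit law involves the unknown dependence, and he regards the tests as infeasible. For the rank-based spectral measure, limit theory was available only for special sets in the plane \cite{EdHP01}. Finally, spectral measures with mass on lower dimensional faces require test sets adapted to their unknown support.

Here we solve the testing problem with all three difficulties present at once. The main result, Theorem \ref{theo:minimax}, concerns a class of geometrically $\beta$-mixing series with arbitrary spectral measures. Their margins may have a growing number of jumps at unknown times and need only be H\"older continuous in time, with exponent above $1/4$, in between. Their clustering may change arbitrarily often. Over this class, the smallest detectable change has the order
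\[
 r_n=\Big(\frac{\gamma\log d}{n}\Big)^{\rho/(2\rho+1)} .
\]
The lower bound already holds if all nuisance parameters are known. Thus not knowing the margins and the serial dependence costs nothing in the rate. For fixed $d$ the test is consistent against changes of any feature of the spectral measure. For growing $d$ it monitors all subvectors of a given size.

The main problem is bias. Local estimators are averaged over many blocks, so a local bias that is far smaller than the local standard deviation can dominate the result. Clusters cause such a bias, and Proposition \ref{prop:failure} shows that it can invalidate the test of \cite{Drees23}. We avoid it by never comparing two observations that are close in time. We cut a time window into separated cells, draw one representative from each cell, and let the representatives play a tournament in which every game is decided by a randomly chosen coordinate. Our local estimator is the conditional probability, given the data, that some player wins all games. It lies in $[0,1]$ and depends only on ranks. Its mean does not involve the dependence within the cells. A drift of the margins affects the mean only to second order, even for discrete spectral measures. Yet its variance is of the same order as that of an estimator based on all exceedances in the window.

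Several ingredients have precedents. The integration of local estimators is taken from \cite{dHZ21,Drees23}. The local estimator is a multi-sample U-statistic, related to the beta smoothing of \cite{KST18} and to the concurrence probabilities of \cite{DRS18}. Power means of the spectral measure, of which our harmonic transform is an instance, appear in \cite{BFG06}. To justify the critical values we use the smooth maximum as in \cite{CCK13}, the unconditional view of the bootstrap from \cite{BK19}, and a small additive constant as in \cite{AS13}. The lower bound perturbs a distribution only far in its tail, as in \cite{HW84,DH98}.

Section \ref{sect:est} introduces the estimators and the confidence band. Section \ref{sect:tests} contains the test and the minimax theorem. In Section \ref{sect:examples} we verify the conditions for a model class and give the counterexample. Modifications and limitations are discussed in Section \ref{sect:outlook}. All proofs are collected in Section \ref{sect:proofs}.

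\subsection*{Notation}
We write $|x|$ for the maximum norm and $a\cdot x$ for the scalar product of vectors, and $\ave$ for an arithmetic mean. The letter $C$ denotes constants that depend only on the integer $p$ fixed below. Constants $C_B$ may also depend on the number $B$ of bootstrap replicates. Both may change from line to line.

\section{Estimators of the (integrated) harmonic transform}\label{sect:est}

We observe $\R^d$-valued random vectors $X_1,\dots,X_n$, $d\ge2$, whose joint law may depend on $n$. The survival functions $G_{ij}(x):=P\{X_{ij}>x\}$ are unknown and continuous, so that $U_{ij}:=G_{ij}(X_{ij})$ is uniform on $(0,1)$. For $h\ge0$, let $\beta(h)$ be the maximum over $i$ of the total variation distance between the joint law of $(X_1,\dots,X_i)$ and $(X_{i+h+1},\dots,X_n)$ and the product of their laws.

Fix an integer $p\ge2$ and let $\II$ be the family of all $I\subset\{1,\dots,d\}$ with $2\le|I|\le p$. For $I\in\II$ put $F_{i,I}(u):=P\{U_{ij}\le u_j,\ j\in I\}$. We assume that $(1/U_{ij})_{j\in I}$ is multivariate regularly varying. Then there is a finite measure $S_{i,I}$ on the unit simplex of $\R^I$, the \emph{spectral measure}, such that $\int\theta_j\,S_{i,I}(d\theta)=1$ for $j\in I$ and
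\begin{equation}\label{eq:R}
 R_{i,I}(x):=\lim_{s\downarrow0}\frac{F_{i,I}(sx)}{s}=\int\min_{j\in I}(\theta_jx_j)\,S_{i,I}(d\theta),\qquad x\in[0,\infty)^I;
\end{equation}
see \cite[Chapter 6]{dHF06}. By inclusion--exclusion, the \emph{tail copulas} $R_{i,I'}$, $I'\subset I$, determine $S_{i,I}$. If $p=d$, they thus describe the complete extremal dependence of $X_i$. Throughout, we impose the usual second order condition with some $b\ge1$ and $\rho\in(0,1]$:
\cond{B}{$|F_{i,I}(u)-R_{i,I}(u)|\le b\,|u|^{1+\rho}$ for all $i$, all $I\in\II$ and all $u\in[0,\infty)^I$.}
Both functions take values in $[0,|u|]$, so (B) only concerns small $u$. We make no assumption on the support or the smoothness of $S_{i,I}$.

Let $A_I$ be the set of probability vectors $a=(a_j)_{j\in I}$ with $\min_ja_j\ge1/(2|I|)$, and let $\pi_I$ be the uniform distribution on $A_I$. The \emph{harmonic transform} of the spectral measure at time $i$ is
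\[
 H_i(a):=\int\Big(\sum_{j\in I}\frac{a_j}{\theta_j}\Big)^{-1}S_{i,I}(d\theta),\qquad a\in A_I,\ I\in\II,
\]
where the integrand is $0$ if some $\theta_j=0$. Since harmonic means do not exceed arithmetic means, $0\le H_i\le1$. Asymptotic independence gives $H_i=0$ and complete dependence gives $H_i=1$. Functions on the disjoint union of the $A_I$ are measured in the norm
\[
 \|f\|:=\max_{I\in\II}\|f\|_I,\qquad \|f\|_I^2:=\int f^2\,d\pi_I .
\]

\begin{lemma}\label{lemma:ident}
One has $\|H_i-H_{i'}\|=0$ if and only if $S_{i,I}=S_{i',I}$ for all $I\in\II$.
\end{lemma}

Our target is the integrated transform $IH_t:=\int_0^tH_{\lceil nr\rceil}\,dr$, $t\in[0,1]$.

\subsection{The estimator in a single window}\label{sect:window}

Choose integers $g\ge1$, $g'\in\{0,\dots,g\}$ and $m\ge2p+2$. We divide the time axis into \emph{cells} of $g$ consecutive time points, each followed by a gap of $g'$ points that are not used. A \emph{window} consists of $m$ consecutive cells with their gaps, and the $l$th \emph{period} consists of the windows $2l-1$ and $2l$. Discarding an incomplete last period, we assume that $n=Jm(g+g')$, with $J=2L$ windows and $L$ periods. The estimator will be driven by values above the $(1-1/m)$-quantiles. Hence $K:=Jg\in[n/(2m),n/m]$ plays the role of the total number of extremes.

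For a cell $c$ let $\hat G_{cj}(x):=g^{-1}\sum_{i\in c}\ind{X_{ij}\ge x}$. For the window $w$ and $a\in A_I$ define
\begin{equation}\label{eq:Hhat}
 \hat H_w(a):=\frac1g\sum_{c}\sum_{i\in c}\ \prod_{c'\ne c}\Big(1-\sum_{j\in I}a_j\hat G_{c'j}(X_{ij})\Big),
\end{equation}
where $c$ and $c'$ run through the cells of $w$.

This is the probability mentioned in the introduction. Indeed, draw a representative uniformly from each cell, and for each pair of cells draw a coordinate $j$ with probability $a_j$, all independently. A cell beats another one if its representative is strictly larger in the coordinate drawn for this pair. Given the data, the $c$th summand in \eqref{eq:Hhat} is the probability that $c$ beats all other cells. At most one cell can do so, and therefore
\begin{equation}\label{eq:bounded}
 0\le\hat H_w\le1 .
\end{equation}

Three quantities govern the behavior of $\hat H_w$. Let $T_w$ be the union of the cells of $w$, and $\bar G_{wj}:=\ave_{i\in T_w}G_{ij}$. Put
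\begin{align*}
 \eps_w&:=\max_{i\in T_w,\,j\le d}\ \sup_{x\in\R}\ \frac{m\,|G_{ij}(x)-\bar G_{wj}(x)|}{(1+m\bar G_{wj}(x))^2},\\
 \omega_l&:=\max_{i,i'\text{ in period }l}\ \max_{I\in\II}\ \sup_{x\in[0,1]^I}|R_{i,I}(x)-R_{i',I}(x)|,\\
 \Gamma&:=\max_{c,\,j\le d}\ \sup_{u\ge1/m}\ \frac1{gmu^2}\,E\Big(\sum_{i\in c}\ind{U_{ij}\le u}\Big)^2 .
\end{align*}
The number $\eps_w$ is the relative drift of the marginal tails within the window at the level $1/m$. It is insensitive to changes in the center of the distributions. The number $\omega_l$ is the oscillation of the extremal dependence, and it vanishes if the spectral measures are constant. Finally, $\Gamma$ is essentially the mean size of a cluster of marginal exceedances. One always has $\Gamma\le g$.

Let $\tilde P$ be the law under which the cells are independent, while the observations within each cell keep their joint distribution. Induction over the cells shows that the total variation distance between $\tilde P$ and the true law of the cells is at most $n\beta(g')$.

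\begin{proposition}\label{prop:window}
Assume (B). Let the window $w$ and the time point $i_0$ belong to period $l$. Then under $\tilde P$, for all $I\in\II$ and $a\in A_I$,
\begin{align}
 |E\hat H_w(a)-H_{i_0}(a)|&\le C\big(bm^{-\rho}+(\eps_w^2\wedge1)+\omega_l\big),\label{eq:mean}\\
 \Var\hat H_w(a)&\le C\,\Gamma/g+\ind{\eps_w>1}.\label{eq:var}
\end{align}
\end{proposition}

The right-hand side of \eqref{eq:mean} involves neither the clustering nor a negative power of $g$, although $g$ is the number of extremes in a window. The marginal drift enters only through its square.

\subsection{The integrated estimator}\label{sect:integrated}

We estimate $IH_{k/L}$ by
\[
 \IHh_k:=\frac1J\sum_{w=1}^{2k}\hat H_w,\qquad 1\le k\le L,
\]
and denote the maximal error by $M_n:=\max_{k\le L}\|\IHh_k-IH_{k/L}\|$. The bias terms add up to
\[
 q_n:=bm^{-\rho}+\frac1J\sum_{w=1}^J(\eps_w^2\wedge1)+\frac1L\sum_{l=1}^L\omega_l .
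\]
A jump of the margins or of the spectral measure spoils only one window or period, and contributes $O(1/J)$.

The distribution of $M_n$ depends on the clustering at all times, which we do not estimate. Instead, fix $\alpha\in(0,1)$ and $B\in\mathbb N$ such that $\alpha(B+1)$ is an integer. With iid Rademacher variables $\xi_l^{(s)}$, independent of the data, let
\[
 \hat Z_k^{(s)}:=\frac1J\sum_{l=1}^k\xi_l^{(s)}\big(\hat H_{2l}-\hat H_{2l-1}\big),\qquad M_n^{(s)}:=\max_{k\le L}\|\hat Z^{(s)}_k\|,\qquad 1\le s\le B .
\]
Let $\hat c_M$ be the $\alpha(B+1)$th largest of the $M_n^{(s)}$. For $\kappa>0$ and $x\ge1$ put
\[
 \delta_n(\kappa):=n\beta(g')+C_B\frac{\log^2(nd)}{J^2\kappa^3},\qquad
 v_n(x):=q_n+\Big(\frac{\Gamma(x+\log d)}K\Big)^{1/2}+\frac{x+\log d}J .
\]

\begin{theorem}\label{theo:band}
There are constants $C_0$ and $C$ depending only on $p$, and $C_B$ depending only on $p$ and $B$, such that the following holds under Condition (B).
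\begin{enumerate}
\item[(i)] If $\kappa\ge C_0q_n$, then
\[
 P\{M_n>\hat c_M+\kappa\}\le\alpha+\delta_n(\kappa),\qquad P\{M_n>\hat c_M-\kappa\}\ge\alpha-\delta_n(\kappa).
\]
\item[(ii)] For $x\ge1$, with probability at least $1-n\beta(g')-(B+1)e^{-x}$,
\[
 \max\big(M_n,M_n^{(1)},\dots,M_n^{(B)}\big)\le Cv_n(x).
\]
\end{enumerate}
\end{theorem}

By (i), the balls of radius $\hat c_M+\kappa$ around the $\IHh_k$ form a simultaneous confidence band, and this radius is at most $2\kappa$ above one that is not conservative. The constant $\kappa$ protects against degenerate cases such as asymptotic independence, in which the bias may dominate the variance. If $\kappa=\kappa_0K^{-1/2}$, the last term of $\delta_n$ equals $C_Bg^2\log^2(nd)/(\kappa_0^3K^{1/2})$. Hence $\kappa_0$ may tend to $0$ when $m$ is large enough to make $q_n=o(\kappa)$, and sufficiently fast polynomial mixing rates are allowed. Part (i) does not involve $\Gamma$. It needs no anticlustering condition, no convergence of covariances and no lower bound on the variance.

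\section{Testing for a change in the extremal dependence}\label{sect:tests}

The null hypothesis states that, for every $I\in\II$, the measure $S_{i,I}$ does not depend on $i$. By Lemma \ref{lemma:ident} it is equivalent to $\Delta_n=0$, where
\[
 \Delta_n:=\sup_{t\in[0,1]}\|IH_t-t\,IH_1\| .
\]
It restricts neither the margins nor the serial dependence. Let
\[
 T_n:=\max_{k\le L}\Big\|\IHh_k-\frac kL\IHh_L\Big\|,\qquad
 T_n^{(s)}:=\max_{k\le L}\Big\|\hat Z^{(s)}_k-\frac kL\hat Z^{(s)}_L\Big\|,
\]
and let $\hat c_T$ be the $\alpha(B+1)$th largest of the $T_n^{(s)}$. Our test is $\varphi_n:=\ind{T_n>\hat c_T+\kappa}$.

\begin{corollary}\label{cor:test}
Assume (B).
\begin{enumerate}
\item[(i)] If $\Delta_n=0$ and $\kappa\ge C_0q_n$, then $E\varphi_n\le\alpha+\delta_n(\kappa)$ and $P\{T_n>\hat c_T-\kappa\}\ge\alpha-\delta_n(\kappa)$.
\item[(ii)] If $\Delta_n>\kappa+Cv_n(x)$ for some $x\ge1$, then $E\varphi_n\ge1-n\beta(g')-(B+1)e^{-x}$.
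\end{enumerate}
\end{corollary}

To discuss optimality, we need a model that does not refer to the tuning parameters. Fix $p\ge2$, $b\ge3$, $\rho\in(0,1]$, $\eta>1/4$ and $0\le\zeta<\rho/(2\rho+1)$. Let the integers $d=d_n\ge2$ and $\gamma=\gamma_n\ge1$ satisfy $\gamma\log d=n^{o(1)}$. Denote by $\PP_n$ the class of all laws of $(X_1,\dots,X_n)$ that fulfill (B) and the following conditions.

\cond{SD}{$\beta(h)\le be^{-h/\gamma}$ for all $h\ge0$. Moreover, for all time intervals $T$, all $i\in T$, all $j$ and all $u\in[1/n,1]$,
\[
 \sum_{i'\in T}P(U_{i'j}\le u\mid U_{ij}\le u)\le\gamma(1+|T|u).
\]}
\cond{M}{The set $\{1,\dots,n\}$ can be split into at most $n^\zeta$ intervals such that, for $i,i'$ in the same interval, all $j$ and all $x$,
\[
 |G_{ij}(x)-G_{i'j}(x)|\le b\Big(\frac{|i-i'|}n\Big)^\eta\Big(G_{ij}(x)+G_{i'j}(x)+\frac1n\Big)\log n .
\]}
\cond{V}{$\displaystyle\sum_{i<n}\ \max_{I\in\II}\ \sup_{x\in[0,1]^I}|R_{i+1,I}(x)-R_{i,I}(x)|\le n^\zeta$.}

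The second part of (SD) bounds the expected cluster size and concerns only one component at a time. In (M), each component may change in its own way, and the factor $\log n$ leaves room for changing tail indices. Condition (V) bounds the total variation in time of the tail copulas.

Recall that $r_n=(\gamma\log d/n)^{\rho/(2\rho+1)}$. Let $\PP_n^0:=\{P\in\PP_n\mid\Delta_n=0\}$ and $\PP_n(c):=\{P\in\PP_n\mid\Delta_n\ge cr_n\}$.

\begin{theorem}\label{theo:minimax}
Let $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] Choose $m=\lceil r_n^{-1/\rho}\rceil$, $g=g'=\lceil2\gamma\log n\rceil$ and $\kappa=2C_0br_n$. There is $\bar c<\infty$ such that
\[
 \limsup_{n\to\infty}\sup_{P\in\PP_n^0}E_P\varphi_n\le\alpha,\qquad
 \liminf_{n\to\infty}\inf_{P\in\PP_n(\bar c)}E_P\varphi_n\ge1-\epsilon .
\]
\item[(ii)] There is $\underline c>0$ such that, for all large $n$, every test $\psi_n$ satisfies
\[
 \inf_{P\in\PP_n(\underline c)}E_P\psi_n\le\sup_{P\in\PP_n^0}E_P\psi_n+\epsilon .
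\]
This remains true in a submodel with known constant margins, known serial dependence and a single change at a known time.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $d=p$ be fixed, and suppose that the tail copulas at time $i$ are the values at $i/n$ of a fixed path of bounded variation which is not almost everywhere constant. By Lemma \ref{lemma:ident}, $\Delta_n$ then has a positive limit, so the test is consistent. Along any fixed finite dimensional family of perturbations of the tail copulas, $\|\cdot\|$ is equivalent to the supremum distance. In the proof of (ii), a tail dependence coefficient changes by a multiple of $r_n$. The lower bound is therefore not an artefact of the norm.
\end{remark}

\section{Examples}\label{sect:examples}

\subsection{Moving maxima with changing margins and clusters}

If $X_i$ has an extreme value copula, then for $I'\subset I$ and $|u|\le1/2$
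\[
 P\{U_{ij}>u_j,\ j\in I'\}=1-\int\max_{j\in I'}(\theta_ju_j)\,S_{i,I}(d\theta)+O(|u|^2),
\]
with a constant depending only on $p$. Inclusion--exclusion gives (B) with $\rho=1$. This covers the Gumbel model of \cite{Drees23}, and also the following process. With iid unit Fr\'echet variables $Z_{i,k}$, let
\[
 X_{ij}=\Big(\sigma_j(i/n)\max_{0\le h<\gamma_0}\ \max_{k\ge1}\ \lambda_{ij}^{(h,k)}Z_{i-h,k}\Big)^{\chi_j(i/n)},
\]
where the coefficients are nonnegative and $\sum_{h,k}\lambda_{ij}^{(h,k)}=1$. The spectral measures are discrete, with $R_{i,I}(x)=\sum_{h,k}\min_{j\in I}\lambda_{ij}^{(h,k)}x_j$. Observations at least $\gamma_0$ apart are independent, so (SD) holds with $\gamma=2\gamma_0$.

The tail copulas depend on the vectors $(\lambda_{ij}^{(h,k)})_{j\le d}$, but not on how they are assigned to the labels $(h,k)$. Assigning all of them to $h=0$ yields independent observations, while spreading them over $h$ creates clusters. The null hypothesis allows any number of switches between such regimes.

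Suppose that the $\sigma_j$ and $\chi_j$ are bounded, bounded away from $0$, and $\eta$-H\"older on each of at most $n^\zeta$ intervals, uniformly in $j$. For $x>0$ we have $G_{ij}(x)=1-\exp(-e^t)$ with $t=\log\sigma_j-(\log x)/\chi_j$. The gradient of this function with respect to $(\log\sigma_j,1/\chi_j)$ is of the order $e^t\exp(-e^t)(1+|t|)=O((G_{ij}(x)+1/n)\log n)$. Since the function is monotone along straight lines in these parameters, (M) holds for a suitable $b$. For example, $\log\sigma_j$ may be a realization of a Brownian motion. For bounded $d$ and $\gamma_0$, changes of the order $n^{-1/3}$ are detected.

\subsection{Failure of the test for independent data}

In \cite{Drees23} the sample is cut into $J$ blocks. In each block, $\hat S(A)$ is the number of observations with angle in $A$ and norm above the $(k+1)$th largest norm, divided by $k$. Integration over time gives $\widehat{IS}_t(A)$, and the Kolmogorov--Smirnov statistic is
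\[
 T_n^{(KS)}=(kJ)^{1/2}\sup_{t,A}\big|\widehat{IS}_t(A)-t\,\widehat{IS}_1(A)\big| .
\]
The conditions imposed there include $k\to\infty$, $k=o(n/J)$ and $k=o(J)$. For simplicity, let $J$ and $n/J$ be even.

\begin{proposition}\label{prop:failure}
Suppose that some test set $A$ contains a point $\theta$ of the unit sphere but not a second point $\theta'$. There is a $1$-dependent array of identically distributed vectors, with Pareto distributed norm independent of the angle, such that $T_n^{(KS)}\to\infty$ in probability for all sequences with $k\to\infty$, $k=o(n/J)$ and $k=o(J)$.
\end{proposition}

The divergence is caused by a local bias of order $1/k$, while the variance keeps its usual order. Adjusting the critical value to the variance would therefore not repair the test.

\section{Modifications and outlook}\label{sect:outlook}

\subsection*{Unstandardized margins}

The same construction applies to the spectral measure $S_i^*$ of the unstandardized vector, which is the parameter studied in \cite{Drees23}. Let $\Theta_i:=X_i/\|X_i\|_2$, let $G_i$ be the continuous survival function of $\|X_i\|_2$, and let $U_i:=G_i(\|X_i\|_2)$. Consider a jointly measurable family of $[0,1]$-valued functions $f$ on the sphere, indexed by a probability space with separable $L^2$. Indicators of sets and Lipschitz functions are possible choices. Replace (B) by
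\cond{B$^*$}{$\big|E\big(f(\Theta_i)\ind{U_i\le u}\big)-uS_i^*(f)\big|\le bu^{1+\rho}$ for all $i$, all $f$ and all $u\in[0,1]$,}
where $S_i^*(f)=\int f\,dS_i^*$. Define $\hat G_c$, $\eps_w$ and $\Gamma$ in terms of the norms $\|X_i\|_2$, let $\omega_l$ be the largest oscillation of $i\mapsto S_i^*(f)$ in period $l$, and put
\[
 \hat S_w(f):=\frac1g\sum_c\sum_{i\in c}f(\Theta_i)\prod_{c'\ne c}\big(1-\hat G_{c'}(\|X_i\|_2)\big).
\]

\begin{proposition}\label{prop:radial}
Under (B$^*$), Proposition \ref{prop:window}, Theorem \ref{theo:band} and Corollary \ref{cor:test} hold for $\hat S_w$ and $S_i^*$ in place of $\hat H_w$ and $H_i$, with the $L^2$-norm over the index space and with $d$ replaced by $2$ in the bounds. The term $\eps_w^2\wedge1$ may be replaced by $\ind{\eps_w>1}$.
\end{proposition}

Thus, in this setting, the radial tails only have to be comparable within most windows. Their drift need not tend to zero.

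\subsection*{Changes in the extremal serial dependence}

Since serial dependence is allowed, our results apply to stacked vectors $X_i=(Y_i,\dots,Y_{i+h})$ that satisfy (B). Stacking merely shifts the argument of the mixing coefficients by $h$. The test then checks whether the lagged tail copulas of $(Y_i)$ are constant, for instance whether heat waves have become more persistent than the marginal warming explains.

\subsection*{Limitations}

We estimate a transform of the spectral measure, not its value on given sets. The norm $\|\cdot\|$ is weak, and we do not claim uniform optimality over alternatives separated in stronger metrics. The optimal tuning uses $b$, $\rho$ and $\gamma$, and the constants have not been optimized. We have not studied the finite sample performance by simulation, nor the optimal estimation of change points.

\section{Proofs}\label{sect:proofs}

\subsection{Proofs to Subsection \ref{sect:window}}

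\begin{proof}[Proof of Lemma \ref{lemma:ident}]
Let $E_j$, $j\in I$, be iid standard exponential. Then $\min_j\theta_jE_j/a_j$ has mean $(\sum_ja_j/\theta_j)^{-1}$. Hence, extending the definition of $H_i$ to all $a\in(0,\infty)^I$,
\[
 H_i(a)=\Big(\prod_{j\in I}a_j\Big)\int_{[0,\infty)^I}e^{-a\cdot x}R_{i,I}(x)\,dx .
\]
This function is real analytic and homogeneous of degree $-1$. If two such functions agree $\pi_I$-almost everywhere, they agree on an open cone and thus everywhere. By the uniqueness theorem for Laplace transforms, the continuous functions $R_{i,I}$ and $R_{i',I}$ coincide. The tail copulas of all subsets determine the spectral measures. The converse is trivial.
\end{proof}

The next lemma is the reason why the marginal drift has no first order effect, although $R$ need not be differentiable.

\begin{lemma}\label{lemma:min}
Let $R$ be of the form \eqref{eq:R} with $|I|\le p$. Let $Y$ be a random vector in $[0,\infty)^I$ with a density bounded by $y\mapsto e^{-|y|/(4p)}$. Let $D_i$ be finitely many random vectors with $\ave_iD_i=0$, $Y+D_i\ge0$ and $|D_i|\le\eps(1+|Y|)^2$. Then
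\[
 \big|\ave_iER(Y+D_i)-ER(Y)\big|\le C\eps^2 .
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and let $j^*$ be the first index minimizing $\theta_jY_j$. Since $\ave_iD_i=0$,
\[
 \min_j\theta_jY_j-\ave_i\min_j\theta_j(Y_j+D_{ij})=\ave_i\Big[\theta_{j^*}(Y_{j^*}+D_{ij^*})-\min_j\theta_j(Y_j+D_{ij})\Big].
\]
Each bracket is nonnegative and at most
\[
 \sum_{j\ne j'}\Big((\theta_j+\theta_{j'})\eps(1+|Y|)^2-|\theta_jY_j-\theta_{j'}Y_{j'}|\Big)^+ .
\]
Consider one summand, with $\theta_j\ge\theta_{j'}$ and $\theta_j>0$, say. On $\{k-1\le|Y|<k\}$ it is bounded by $\theta_j(8\eps k^2-|Y_j-\theta_{j'}Y_{j'}/\theta_j|)^+$. The Lebesgue integral of this bound over $Y_j\in\R$ equals $\theta_j(8\eps k^2)^2$. The expectation of the summand is therefore at most
\[
 \theta_j\sum_{k\ge1}64\eps^2k^4\,k^{p-1}e^{-(k-1)/(4p)}\le C\eps^2\theta_j .
\]
Integrate over $\theta$ and use $\int\theta_j\,S(d\theta)=1$.
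\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
We fix $w$, $I$ and $a$, work under $\tilde P$, and drop the indices $w$, $l$ and $I$. If $\eps>1$, both claims follow from \eqref{eq:bounded}. So let $\eps\le1$. For $x\in\R^d$ put
\[
 z_c(x):=\sum_{j\in I}a_j\ave_{i\in c}G_{ij}(x_j),\qquad y(x):=\sum_cz_c(x)=m\sum_{j\in I}a_j\bar G_j(x_j),\qquad y_i:=y(X_i).
\]
Because $a_j\ge1/(2p)$,
\begin{equation}\label{eq:zc}
 m\bar G_j(x_j)\le2p\,y(x),\qquad |z_c(x)-y(x)/m|\le C\eps(1+y(x))^2/m .
\end{equation}
We will repeatedly use the following bound. If $z_c\in[0,1]$ have sum $y$, and $\prod'$ denotes a product over all but at most three cells, then
\begin{equation}\label{eq:prod}
 \prod\nolimits'(1-z_c)\le e^{3-y}.
\end{equation}
Let $\iota$ be uniform on $T$ and independent of the data, and put $V_j:=\bar G_j(X_{\iota j})$. Since $\bar G_j$ is the continuous survival function of $X_{\iota j}$, each $V_j$ is uniform. As $|T|=mg$, we get for any $j\in I$
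\begin{equation}\label{eq:mom}
 \frac1g\sum_{i\in T}E\big((1+y_i)^4e^{-y_i}\big)\le CmEe^{-ma\cdot V/2}\le CmEe^{-mV_j/(4p)}\le C .
\end{equation}

\emph{Step 1: reduction of the mean.} By the independence of the cells and the continuity of the margins,
\[
 E\hat H(a)=\frac1g\sum_c\sum_{i\in c}E\prod_{c'\ne c}\big(1-z_{c'}(X_i)\big).
\]
The dependence within the cells has disappeared. Fix $x$ and $c$, write $y=y(x)$ and $\delta_{c'}:=z_{c'}(x)-y/m$, and let
\[
 f(s):=\prod_{c'\ne c}(1-y/m-s\delta_{c'}),\qquad s\in[0,1].
\]
The $\delta_{c'}$ sum to $0$ over all cells. Hence $f'(0)=\delta_c(1-y/m)^{m-2}$, and \eqref{eq:prod} gives $|f''(s)|\le(\sum_{c'}|\delta_{c'}|)^2e^{3-y}$. By \eqref{eq:zc},
\[
 |f(1)-f(0)|\le C(\eps/m+\eps^2)(1+y)^4e^{-y}.
\]
Using \eqref{eq:mom} and $\eps/m\le\eps^2+m^{-\rho}$, we obtain
\begin{equation}\label{eq:step1}
 \big|E\hat H(a)-mE(1-a\cdot V)^{m-1}\big|\le C(\eps^2+m^{-\rho}).
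\end{equation}

\emph{Step 2: smoothing by spacings.} Let $(W_j)_{j\in I}$ be $|I|$ of the $m$ spacings generated by $m-1$ iid uniform variables, independent of everything else. Then $P\{W_j\ge x_j,\ j\in I\}=((1-\sum_jx_j)^+)^{m-1}$ for $x\ge0$. Put $Y_j:=mW_j/a_j$. Since $m\ge2p+2$, the density of $Y$ at $y$ is at most
\[
 \big((1-a\cdot y/m)^+\big)^{m-1-|I|}\le e^{-a\cdot y/2}\le e^{-|y|/(4p)}.
\]
In particular, all moments of $|Y|$ are bounded by constants. Moreover, $P\{\min_j\theta_jY_j>s\}=((1-sm^{-1}\sum_ja_j/\theta_j)^+)^{m-1}$. Integrating over $s$ and $\theta$ yields the exact identity
\begin{equation}\label{eq:exact}
 ER_{i_0}(Y)=H_{i_0}(a).
\end{equation}

For $v\in(0,1)$ let $x$ be the smallest solution of $\bar G_j(x)=v$, and put $\phi_{ij}(v):=G_{ij}(x)$. For $v\ge1$ put $\phi_{ij}(v):=v$. Then $\{\bar G_j(X_{ij})\le v\}=\{U_{ij}\le\phi_{ij}(v)\}$ almost surely. Furthermore, $\ave_{i\in T}\phi_{ij}(v)=v$ and $|\phi_{ij}(v)-v|\le\eps(1+mv)^2/m$. Thus $D_{ij}:=m\phi_{ij}(Y_j/m)-Y_j$ meets the conditions of Lemma \ref{lemma:min}, and
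\[
 mE(1-a\cdot V)^{m-1}=mP\{V_j\le Y_j/m,\ j\in I\}=\ave_{i\in T}E\Big(mF_i\big((Y+D_i)/m\big)\Big).
\]
By (B) and the homogeneity of tail copulas,
\[
 |mF_i(y/m)-R_{i_0}(y)|\le bm^{-\rho}|y|^{1+\rho}+\omega|y|,\qquad y\in[0,\infty)^I .
\]
Apply this with $y=Y+D_i$, where $|Y+D_i|\le2(1+|Y|)^2$. Together with Lemma \ref{lemma:min}, \eqref{eq:exact} and \eqref{eq:step1}, this proves \eqref{eq:mean}.

\emph{Step 3: the variance.} Let $\hat H^{(c)}$ be the statistic \eqref{eq:Hhat} computed without the cell $c$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} gives $\Var\hat H\le\sum_cE(\hat H-\hat H^{(c)})^2$. Write $a\cdot\hat G_c(x):=\sum_ja_j\hat G_{cj}(x_j)$. Then $\hat H-\hat H^{(c)}=Q_c-Q_c'$, where
\[
 Q_c:=\frac1g\sum_{i\in c}w_i,\qquad w_i:=\prod_{c'\ne c}\big(1-a\cdot\hat G_{c'}(X_i)\big),\qquad Q_c':=\int a\cdot\hat G_c(x)\,\nu_c(dx),
\]
and $\nu_c$ puts the mass $g^{-1}\prod_{c''\ne c,c'}(1-a\cdot\hat G_{c''}(X_i))$ on $X_i$ for each $i\in c'$, $c'\ne c$. The measure $\nu_c$ is independent of the cell $c$, and its total mass is $\hat H^{(c)}\le1$. It suffices to bound $EQ_c^2$ and $EQ_c'^2$ by $C\Gamma/(gm)$.

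Let $N_{cj}(s):=g^{-1}\sum_{i\in c}\ind{m\bar G_j(X_{ij})\le s}$ for $s\ge0$. Since $\eps\le1$, the inequality $m\bar G_j(X_{ij})\le s$ implies $U_{ij}\le2(1+s)^2/m$. By the definition of $\Gamma$,
\begin{equation}\label{eq:count}
 EN_{cj}(s)^2\le\frac{4\Gamma}{gm}(1+s)^4 .
\end{equation}

Jensen's inequality and $\hat G_{cj}(x_j)\le N_{cj}(m\bar G_j(x_j))$ give
\[
 Q_c'^2\le\int\sum_ja_jN_{cj}\big(m\bar G_j(x_j)\big)^2\,\nu_c(dx).
\]
First integrate over the cell $c$, using \eqref{eq:count} and \eqref{eq:zc}. Then integrate over the other cells, using \eqref{eq:prod} and \eqref{eq:mom}. This yields
\[
 EQ_c'^2\le\frac{C\Gamma}{gm}E\int(1+y(x))^4\,\nu_c(dx)\le\frac{C\Gamma}{gm}\cdot\frac1g\sum_{i\in T}E\big((1+y_i)^4e^{3-y_i}\big)\le\frac{C\Gamma}{gm}.
\]

Given the cell $c$, the variable $w_i\in[0,1]$ has mean at most $e^{3-y_i}$. So the conditional mean of $w_iw_{i'}$ is at most $e^{3-\max(y_i,y_{i'})}\le e^{3-y_i/2-y_{i'}/2}$. By \eqref{eq:zc}, for any $j\in I$,
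\[
 EQ_c^2\le e^3E\Big(\frac1g\sum_{i\in c}e^{-y_i/2}\Big)^2\le e^3E\Big(\int_0^\infty N_{cj}(4pt)e^{-t}\,dt\Big)^2\le\frac{C\Gamma}{gm},
\]
where the last step uses Jensen's inequality and \eqref{eq:count}. This proves \eqref{eq:var}.
\end{proof}

\subsection{Proofs to Subsection \ref{sect:integrated}}

Let $\mathbb H:=\bigoplus_{I\in\II}L^2(\pi_I)$. Fix weights $\lambda_{kl}\in[-1,1]$, $1\le k,l\le L$. For $z=(z_1,\dots,z_L)\in\mathbb H^L$ define the seminorm
\[
 N(z):=\max_{k\le L}\Big\|\frac1J\sum_{l=1}^L\lambda_{kl}z_l\Big\| .
\]
For $t=(t_0,\dots,t_B)\in\R^{B+1}$, let $h(t)$ be $t_0$ minus the $\alpha(B+1)$th largest of $t_1,\dots,t_B$.

\begin{lemma}\label{lemma:boot}
Let $Z_1,\dots,Z_J$ be independent centered random elements of $\mathbb H$ with $\|Z_w\|\le1$, independent of the $\xi_l^{(s)}$. Put
\[
 z_l^{(0)}:=Z_{2l-1}+Z_{2l},\qquad z_l^{(s)}:=\xi_l^{(s)}(Z_{2l}-Z_{2l-1}),\quad1\le s\le B,
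\]
and $t_s:=N(z^{(s)})$. Then, for $\kappa>0$ and $\delta:=C_B\log^2(nd)/(J^2\kappa^3)$,
\[
 P\{h(t)>\kappa\}\le\alpha+\delta,\qquad P\{h(t)>-\kappa\}\ge\alpha-\delta .
\]
\end{lemma}

\begin{proof}
Let $\tilde z^{(0)},\dots,\tilde z^{(B)}$ be independent copies of $z^{(0)}$, and $\tilde t_s:=N(\tilde z^{(s)})$. By exchangeability,
\begin{equation}\label{eq:exch}
 P\{h(\tilde t)>0\}\le\alpha\le P\{h(\tilde t)\ge0\}.
\end{equation}
For fixed $l$, the elements $z_l^{(0)},\dots,z_l^{(B)}$ are centered and mutually uncorrelated. The covariance operator of each is the sum of those of $Z_{2l-1}$ and $Z_{2l}$. Thus $(z_l^{(s)})_s$ and $(\tilde z_l^{(s)})_s$ have the same first and second moments in the Hilbert space $\mathbb H^{B+1}$. Both families are independent over $l$, and all their entries have norm at most $2$.

With $\sigma:=\kappa/16$ and $\tau:=\kappa/(16\log(eL|\II|))$ define
\[
 N^\sharp(z):=\tau\log\sum_{k,I}\exp\Big(\tau^{-1}\Big(\sigma^2+\Big\|\frac1J\sum_l\lambda_{kl}z_l\Big\|_I^2\Big)^{1/2}\Big).
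\]
Then $N\le N^\sharp\le N+\kappa/8$. The first three derivatives of $s\mapsto(\sigma^2+\|v+sx\|_I^2)^{1/2}$ are bounded by $\|x\|_I$, $\|x\|_I^2/\sigma$ and $3\|x\|_I^3/\sigma^2$. Those of the smooth maximum $y\mapsto\tau\log\sum_ie^{y_i/\tau}$, as multilinear forms with respect to the maximum norm, are bounded by $1$, $2/\tau$ and $6/\tau^2$.

Let $\Psi$ be the convolution of the indicator of $\{h>\kappa/2\}$ with a fixed smooth probability density, rescaled to have support in $[-\kappa/8,\kappa/8]^{B+1}$. Its partial derivatives of order $i\le3$ are bounded by $C_B\kappa^{-i}$. It equals $1$ on $\{h>3\kappa/4\}$ and $0$ on $\{h\le\kappa/4\}$. Hence $\Phi(z):=\Psi(N^\sharp(z^{(0)}),\dots,N^\sharp(z^{(B)}))$ satisfies
\[
 \ind{h(t)>\kappa}\le\Phi(z)\le\ind{h(t)>0}.
\]
Since $|\II|\le d^p$, the chain rule bounds the third derivative of $\Phi$, in a direction that affects only the $l$th entries and has entries of norm at most $2$, by $C_B\log^2(nd)/(J\kappa)^3$.

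Now replace $(z_l^{(s)})_s$ by $(\tilde z_l^{(s)})_s$ for one $l$ after the other, and expand $\Phi$ each time around the point where these entries are $0$. The expectations of the terms of order at most two cancel. Summing the $L$ remainders gives $|E\Phi(z)-E\Phi(\tilde z)|\le\delta$, and \eqref{eq:exch} yields the first claim. For the second claim use $\{h>-\kappa/2\}$ in the definition of $\Psi$, so that $\ind{h(t)\ge0}\le\Phi(z)\le\ind{h(t)>-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:band}]
At the cost of $n\beta(g')$ in every probability, we work under $\tilde P$. Then the $Z_w:=\hat H_w-E\hat H_w$ are independent, and $\|Z_w\|\le1$ by \eqref{eq:bounded}. Let $\bar H_l$ be the average of the $H_i$ over period $l$, so that $IH_{k/L}=2J^{-1}\sum_{l\le k}\bar H_l$. In the notation of Lemma \ref{lemma:boot},
\begin{equation}\label{eq:decomp}
 \IHh_k-IH_{k/L}=\frac1J\sum_{l\le k}\big(z_l^{(0)}+\mu_l\big),\qquad
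 \hat Z_k^{(s)}=\frac1J\sum_{l\le k}\big(z_l^{(s)}+\xi_l^{(s)}\mu_l'\big),
\end{equation}
with $\mu_l:=E\hat H_{2l-1}+E\hat H_{2l}-2\bar H_l$ and $\mu_l':=E\hat H_{2l}-E\hat H_{2l-1}$. By \eqref{eq:mean},
\begin{equation}\label{eq:totalbias}
 \frac1J\sum_{l=1}^L\big(\|\mu_l\|+\|\mu'_l\|\big)\le C_1q_n
\end{equation}
for some $C_1$ depending only on $p$.

(i) Take $\lambda_{kl}=\ind{l\le k}$ and $C_0:=2C_1$. By \eqref{eq:decomp} and \eqref{eq:totalbias}, $|M_n-\hat c_M-h(t)|\le C_1q_n\le\kappa/2$. Apply Lemma \ref{lemma:boot} with $\kappa/2$.

(ii) We use the following consequence of \cite[Theorem 3.4]{Pinelis94}. If $z_l$ are independent centered elements of a separable Hilbert space with norm at most $2$, and the expected squared norms sum to at most $v$, then the maximal norm of their partial sums exceeds $u$ with probability at most $2\exp(-u^2/(2v+4u/3))$. By \eqref{eq:var}, this applies to $z^{(s)}$ and $\|\cdot\|_I$ with $v=CJ\Gamma/g+Jq_n$, for all $s\in\{0,\dots,B\}$ and $I\in\II$. Put $x':=x+\log d$. A union bound shows that, with probability at least $1-(B+1)e^{-x}$,
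\[
 \max_st_s\le C\frac{(vx')^{1/2}+x'}J\le C\Big(\Big(\frac{\Gamma x'}K\Big)^{1/2}+\Big(\frac{q_nx'}J\Big)^{1/2}+\frac{x'}J\Big)\le Cv_n(x).
\]
Combine this with \eqref{eq:decomp} and \eqref{eq:totalbias}.
\end{proof}

\subsection{Proofs to Section \ref{sect:tests}}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Take $\lambda_{kl}=\ind{l\le k}-k/L$. If $\Delta_n=0$, then \eqref{eq:decomp} gives $T_n=N(z^{(0)}+\mu)$ and $T_n^{(s)}=N(z^{(s)}+\xi^{(s)}\mu')$. So (i) follows exactly as Theorem \ref{theo:band}(i).

The map $t\mapsto IH_t-t\,IH_1$ is $1$-Lipschitz. Hence $T_n\ge\Delta_n-1/L-2M_n$, while $\hat c_T\le2\max_sM_n^{(s)}$. Since $1/L\le2v_n(x)$, part (ii) follows from Theorem \ref{theo:band}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:minimax}(i)]
All bounds below are uniform over $\PP_n$. We have $r_n=n^{-\rho/(2\rho+1)+o(1)}$, $g=n^{o(1)}$ and $m=n^{1/(2\rho+1)+o(1)}$, so eventually $m\ge\max(g,2p+2)$. Moreover,
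\[
 K\asymp nr_n^{1/\rho}=\frac{\gamma\log d}{r_n^2},\qquad J=r_n^{-2}n^{o(1)} .
\]
Discarding an incomplete last period changes $\Delta_n$ by $O(1/J)=o(r_n)$ and preserves the null hypothesis.

By (SD), $n\beta(g')\le b/n$. For $1/m\le u\le1$, the second moment in the definition of $\Gamma$ is at most $gu\gamma(1+gu)\le2\gamma gmu^2$. For $u>1$ it equals $g^2\le gmu^2$. Thus $\Gamma\le2\gamma$.

All but at most $n^\zeta$ windows lie within one of the intervals of (M). Put $\lambda:=bJ^{-\eta}\log n$, which is eventually at most $1/3$. For $i,i'$ in such a window, (M) implies $|G_{ij}-G_{i'j}|\le3\lambda(G_{i'j}+1/n)$. Averaging over $i'\in T_w$ gives $\eps_w\le3\lambda$. By (V), $\sum_l\omega_l\le n^\zeta$. Therefore
\[
 q_n\le br_n+9b^2J^{-2\eta}\log^2n+3n^\zeta/J=(b+o(1))r_n,
\]
because $4\eta>1$ and $\zeta<\rho/(2\rho+1)$. So eventually $\kappa\ge C_0q_n$, and $\delta_n(\kappa)\le b/n+r_nn^{o(1)}\to0$. Corollary \ref{cor:test}(i) gives the first claim.

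Finally, choose $x\ge1$ with $(B+1)e^{-x}\le\epsilon$. Then $\kappa+Cv_n(x)=O(r_n)$, and Corollary \ref{cor:test}(ii) gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:minimax}(ii)]
Let $\delta:=cr_n$ with $0<c\le1/2$, and $s:=\delta^{1/\rho}$. For large $n$ both are below $1/2$. Define a bivariate law $Q_\delta$ as follows. Draw $V$ uniformly on $(0,1)$, and return $(V,V)$ with probability
\[
 \lambda(V):=\tfrac12+\delta\ind{\min(V,1-V)\le s}
\]
and $(V,1-V)$ otherwise. Since $\lambda(v)=\lambda(1-v)$, both margins are uniform. For $|u|\le1/2$ its distribution function is $\int_0^{u_1\wedge u_2}\lambda(v)\,dv$. Its tail copula is thus $(\frac12+\delta)(u_1\wedge u_2)$, and its harmonic transform is the constant $\frac12+\delta$. For $|u|\le1/2$ the error in (B) is
\[
 \delta\,(u_1\wedge u_2-s)^+\le\delta s^{-\rho}|u|^{1+\rho}=|u|^{1+\rho},
\]
and for larger $u$ it is at most $|u|\le2|u|^{1+\rho}$. Let $Q_0$ be defined in the same way with $\lambda\equiv1/2$.

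Group the coordinates into $D:=\lfloor d/2\rfloor\ge d/3$ pairs. Let $U^{(1)},U^{(2)},\dots$ be independent vectors whose pairs are independent; a leftover coordinate is independent and uniform. Put $X_i:=-U^{(\lceil i/\gamma\rceil)}$. Under $P_0$ all pairs have the law $Q_0$. Under $P_k$, $1\le k\le D$, the $k$th pair has the law $Q_\delta$ at all times after $\tau:=\gamma\lfloor n/(2\gamma)\rfloor$, and nothing else is changed.

These laws belong to $\PP_n$. Indeed, a set $I\in\II$ that is not one of the pairs contains two independent coordinates, so $R_{i,I}=0$ and $F_{i,I}(u)\le\min(|u|,|u|^2)\le|u|^{1+\rho}$. Condition (SD) holds because observations are repeated in independent groups of length $\gamma$ and $b\ge3$. Conditions (M) and (V) are obvious. We have $P_0\in\PP_n^0$. Under $P_k$, eventually $\Delta_n\ge\delta(\tau/n)(1-\tau/n)\ge\delta/5$, so $P_k\in\PP_n(c/5)$.

The $\chi^2$-divergence of $Q_\delta$ from $Q_0$ equals $2s\cdot4\delta^2$. At most $n/\gamma$ independent pairs are altered. Hence $\Lambda_k:=dP_k/dP_0$ satisfies
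\[
 E_0\Lambda_k^2\le\exp(8s\delta^2n/\gamma)=d^{\,x},\qquad x:=8c^{2+1/\rho}\le8c^3\le1 .
\]
The $\Lambda_k$ are independent under $P_0$, and $d^{\,x}-1\le x(d-1)$ by convexity. So $D^{-1}\sum_k\Lambda_k$ has variance at most $3x\le24c^3$. Consequently, every test satisfies
\[
 \min_kE_k\psi_n\le\frac1D\sum_{k=1}^DE_k\psi_n\le E_0\psi_n+(24c^3)^{1/2}.
\]
Choose $c$ with $24c^3\le\epsilon^2$, and put $\underline c:=c/5$.
\end{proof}

\subsection{Proofs to Sections \ref{sect:examples} and \ref{sect:outlook}}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Let $X_i=\Theta_i/V_i$, where $V_i$ is uniform on $(0,1)$ and $\Theta_i$ is uniform on $\{\theta,\theta'\}$ and independent of $V_i$. In the first half of the sample, the $X_i$ are independent. The second half consists of independent pairs $(X_{2i-1},X_{2i})$ with a common angle. If this angle is $\theta$, put $V_{2i}=1-V_{2i-1}$. If it is $\theta'$, put $V_{2i}=V_{2i-1}$. All $X_i$ have the same law.

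In a block of the first half, $k\hat S(A)$ is binomial with parameters $k$ and $1/2$. Now consider a block of the second half. A pair has $V_{2i-1}\wedge V_{2i}<1/2$ with probability $3/4$. Given this event, the minimum is uniform on $(0,1/2)$ and independent of the angle. The angle is $\theta$ with probability $2/3$, in which case the pair contains one observation of norm above $2$. Otherwise it contains two. Since $k=o(n/J)$, there are more than $k$ such pairs, except on an event of probability $o(1/k)$.

Order these pairs by decreasing norm. Outside the exceptional event, $k\hat S(A)$ is the number $N$ of letters $\theta$ among the first $k$ letters of a concatenation of iid words, equal to $\theta$ with probability $2/3$ and to $\theta'\theta'$ with probability $1/3$. The ties within the $\theta'$-pairs do not affect this count. The probability $u_i$ that a word ends at position $i$ satisfies $u_0=1$ and $u_i=1-u_{i-1}/3$. Hence $u_i=\frac34+\frac14(-\frac13)^i$ and
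\[
 EN=\frac23\sum_{i=0}^{k-1}u_i=\frac k2+\frac{1-(-1/3)^k}8\ge\frac k2+\frac19 .
\]
The count depends on at most $k$ words, and changing one word changes it by at most $2$. So $\Var N\le2k$ by the Efron--Stein inequality. Thus, eventually, $E\hat S(A)\ge1/2+1/(10k)$ and $\Var\hat S(A)=O(1/k)$.

The blocks are independent. Therefore $\widehat{IS}_{1/2}(A)-\widehat{IS}_1(A)/2$ has mean at most $-1/(40k)$ and variance $O(1/(kJ))$. It follows that $T_n^{(KS)}\ge(J/k)^{1/2}/40-O_P(1)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
As before, $0\le\hat S_w(f)\le1$, and we may assume $\eps_w\le1$. Step 3 in the proof of Proposition \ref{prop:window} applies with the norm as the only coordinate. It is unaffected by the additional factor $f(\Theta_i)\in[0,1]$ in the definitions of $Q_c$ and $\nu_c$. This gives the variance bound.

For the mean, let $Y_c$ be the largest norm among random representatives of the cells other than $c$. Under $\tilde P$ it is independent of the cell $c$. Hence, by (B$^*$),
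\[
 E\hat S_w(f)=\frac1g\sum_c\sum_{i\in c}E\big(f(\Theta_i)\ind{\|X_i\|_2>Y_c}\big)=\frac1g\sum_c\sum_{i\in c}\big(S_i^*(f)\,EG_i(Y_c)+r_i\big),
\]
with $|r_i|\le bEG_i(Y_c)^{1+\rho}$. The weights $EG_i(Y_c)/g$ sum to $1$, because almost surely exactly one representative has the largest norm. For $0<s<m$, the probabilities that the representative of a given cell has $m\bar G\le s$ sum to $s$ over the cells. So $P\{m\bar G(Y_c)>s\}\le e^{3-s}$ by \eqref{eq:prod}. Since $G_i(Y_c)\le2(1+m\bar G(Y_c))^2/m$, we get $|r_i|\le Cbm^{-1-\rho}$. Thus
\[
 |E\hat S_w(f)-S^*_{i_0}(f)|\le Cbm^{-\rho}+\omega_l .
\]
The proofs of Theorem \ref{theo:band} and Corollary \ref{cor:test} use only the boundedness of the window estimators and these two moment bounds, now with a single Hilbert space in place of the family indexed by $\II$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS13} Andrews, D.W.K. and Shi, X. (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.
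\bibitem{BFG06} Barbe, P., Foug\`eres, A.-L. and Genest, C. (2006). On the tail behavior of sums of dependent risks. \emph{ASTIN Bull.} 36, 361--373.
\bibitem{BLM13} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{BCEV26} B\"ucher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.
\bibitem{BJW15} B\"ucher, A., J\"aschke, S. and Wied, D. (2015). Nonparametric tests for constant tail dependence with an application to energy and finance. \emph{J. Econometrics} 187, 154--168.
\bibitem{BJ24} B\"ucher, A. and Jennessen, T. (2024). Statistics for heteroscedastic time series extremes. \emph{Bernoulli} 30, 46--71.
\bibitem{BK19} B\"ucher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.} 32, 1145--1165.
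\bibitem{CCK13} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\bibitem{dHF06} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\bibitem{dHZ21} de Haan, L. and Zhou, C. (2021). Trends in extreme value indices. \emph{J. Amer. Statist. Assoc.} 116, 1265--1279.
\bibitem{DRS18} Dombry, C., Ribatet, M. and Stoev, S. (2018). Probabilities of concurrent extremes. \emph{J. Amer. Statist. Assoc.} 113, 1565--1582.
\bibitem{Drees23} Drees, H. (2023). Statistical inference on a changing extreme value dependence structure. \emph{Ann. Statist.} 51, 1824--1849. arXiv:2201.06389.
\bibitem{DH98} Drees, H. and Huang, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. \emph{J. Multivariate Anal.} 64, 25--47.
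\bibitem{EdHP01} Einmahl, J.H.J., de Haan, L. and Piterbarg, V.I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. \emph{Ann. Statist.} 29, 1401--1423.
\bibitem{EZ24} Einmahl, J.H.J. and Zhou, C. (2024). Tail copula estimation for heteroscedastic extremes. \emph{Econometrics and Statistics}.
\bibitem{HW84} Hall, P. and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1079--1084.
\bibitem{Hoga18} Hoga, Y. (2018). A structural break test for extremal dependence in $\beta$-mixing random vectors. \emph{Biometrika} 105, 627--643.
\bibitem{HH24} Hu, Y. and Hou, Y. (2024). Bootstrap-based inference for bivariate heteroscedastic extremes with a changing tail copula. arXiv:2411.15819.
\bibitem{KST18} Kiriliouk, A., Segers, J. and Tafakori, L. (2018). An estimator of the stable tail dependence function based on the empirical beta copula. \emph{Extremes} 21, 581--600.
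\bibitem{LP26} Li, S. and Peng, L. (2026). Time-varying tails: estimation, inference, and risk measurement. arXiv:2611.06005.
\bibitem{MOPED} McGonigle, E.T., Pawley, M., Richards, J. and Rohrbeck, C. (2025). MOPED: a moving sum method for change point detection in pairwise extremal dependence. arXiv:2509.00585.
\bibitem{Pinelis94} Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.
\end{thebibliography}

\end{document}
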